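# Counting quantum states on SL(2,ℂ) with Fourier series on great circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baptista determined which polynomials are square-integrable in the holomorphic quantization of an SU(2)×SU(2)-invariant Kähler metric on SL(2,ℂ). He deduced an exact dimension formula and the asymptotic law $\dim\sim \mathrm{Vol}/(2\pi\hbar)^3$. We give a short, elementary proof of the full theorem. It uses one identity between 1-forms, Parseval's formula on a circle, and division by a monic quadratic. The same argument shows that, when the polynomial space is finite-dimensional, it is the whole Hilbert space.

## 1. Statements and previous work

Let $G=SU(2)\times SU(2)$ act on $M=SL(2,\mathbb C)$ by $A\mapsto U_1AU_2^{-1}$. Define $y:M\to[0,\infty)$ by $\cosh y=\frac12\operatorname{tr}A^\dagger A$. For a smooth even function $f:\mathbb R\to\mathbb R$, put
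$$\omega_f=\tfrac i2\partial\bar\partial(f\circ y).$$

**Proposition 1** ([1, Prop. 2.3]). *Every closed real $G$-invariant $(1,1)$-form on $M$ equals $\omega_f$ for a smooth even $f$, unique up to a constant. The function $f\circ y$ is smooth, and $\omega_f$ is Kähler if and only if $f''>0$.*

Fix an invariant Kähler form $\omega=\omega_f$, of total volume $\Omega\le\infty$, and let $\hbar>0$. Let $\mathcal H$ be the space of holomorphic functions $\phi$ on $M$ with
$$\|\phi\|^2=\frac1{(2\pi\hbar)^3}\int_M|\phi|^2e^{-f(y)/2\hbar}\,\frac{\omega^3}{3!}<\infty .$$
Let $\mathcal H_{\rm poly}\subseteq\mathcal H$ consist of those functions that are polynomials in the matrix entries. On $(0,\infty)$ put $d\nu=\frac{d}{dy}[f'(y)^3]\,dy$, and define
$$m=\sup\Big\{l\in\mathbb Z_{\ge0}:\int_0^\infty(\cosh y)^l e^{-f(y)/2\hbar}\,d\nu<\infty\Big\},$$
with $m=-1$ if the set is empty.

The main theorem of [1], stated there as Propositions 8.1 and 8.4 and Corollaries 8.2 and 8.5, is the following.

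**Theorem 2** (Baptista).

**(a)** *Let $P$ be a polynomial of degree $l$ whose top homogeneous part is not divisible by $\det$. Then $P|_M\in\mathcal H$ if and only if $l\le m$.*

**(b)** $\dim\mathcal H_{\rm poly}=\frac16(m+1)(m+2)(2m+3)$.

**(c)** *Suppose $\Omega<\infty$, and let $k=\sup\{s\ge0:\int e^{sy}d\nu<\infty\}\in[0,\infty]$. Then*
$$\frac{(3\Omega)^{1/3}}{2\pi\hbar}+k-1\le m\le\frac{(3\Omega)^{1/3}}{2\pi\hbar}+k .$$
*Hence $\mathcal H_{\rm poly}$ is finite-dimensional if and only if $k<\infty$, and in that case*
$$\dim\mathcal H_{\rm poly}\sim\frac{\Omega}{(2\pi\hbar)^3}\qquad(\hbar\to0^+).$$

We also answer the $SL(2,\mathbb C)$ part of Question 3 in [1], without its finite-volume assumption.

**Theorem 3.** *If $\mathcal H_{\rm poly}$ is finite-dimensional, then $\mathcal H=\mathcal H_{\rm poly}$.*

### Known proofs and what is new

The only proof of Theorem 2 that I know in print is Baptista's. A second can be assembled from the general theory of complexified compact groups. Its ingredients are the invariant potentials and Monge–Ampère formulas of Bielawski [2, §5] and Delcroix [4], and the holomorphic Peter–Weyl and Plancherel theory of Lassalle [8] and Hall [5] (see also [6]). That theory also gives a route to Theorem 3.

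The contribution here is a proof that needs neither set of tools.

| Step | Baptista | General theory | This paper |
|---|---|---|---|
| Volume form | Complex Hessian, Euler angles, a $6\times6$ Jacobian | Monge–Ampère determinant, $KAK$ integration | One 1-form identity |
| Integrability | Orbit space of $G$ on $\mathbb C^4$, asymptotics of averages, Nullstellensatz | Schur orthogonality, characters | Parseval on a circle |
| Dimension | Coherent sheaves, Cartan's Theorem B | Peter–Weyl decomposition | Division by a quadratic |
| Potential | Dolbeault vanishing on Stein manifolds | The same | Symmetry of a real 1-form |

Section 2 is the whole proof of Theorem 2. Sections 3 and 4 prove Proposition 1 and Theorem 3. No result of [1] is used. Beyond basic textbook facts, the only result quoted is Whitney's lemma on even functions, which is needed for the smoothness statement in Proposition 1.

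Several ingredients are classical. The coordinates (1) below and the complexified great circles come from the theory of adapted complex structures [9, 10]. For the relation between invariant Kähler forms and the cotangent symplectic form, see [2, 3, 7]. Our use of Parseval's formula imitates the usual treatment of radial weights in the plane. The final estimate in Step 4 is Baptista's.

## 2. Proof of Theorem 2

Write
$$A=\begin{pmatrix}w_0+iw_3&w_1+iw_2\\-w_1+iw_2&w_0-iw_3\end{pmatrix},\qquad w\in\mathbb C^4 .$$
Then $\det A=q(w):=\sum w_j^2$ and $\frac12\operatorname{tr}A^\dagger A=|w|^2$. Real $w$ are the quaternions, so $G$ acts through the usual double cover $G\to SO(4)$.

Let $V$ be the manifold of orthonormal pairs $(u,v)$ in $\mathbb R^4$. The group $SO(4)$ acts transitively on $V$; let $\sigma$ be the unique invariant probability measure.

For $w=a+ib$ we have $q(w)=|a|^2-|b|^2+2i\,a\cdot b$. So the cone $\{q=0\}$ consists of the points $r(u+iv)$ with $r\ge0$, and $M=\{q=1\}$ consists of the points
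$$w(y,u,v)=\cosh(y/2)\,u+i\sinh(y/2)\,v,\qquad y\ge0,\ (u,v)\in V. \tag{1}$$
Here $|w|^2=\cosh y$, as required. Formula (1) identifies $M\setminus S^3$ with $(0,\infty)\times V$.

Let $(u_\theta,v_\theta)=(u\cos\theta+v\sin\theta,\,-u\sin\theta+v\cos\theta)$. This rotation of pairs commutes with $SO(4)$, so it preserves $\sigma$. The addition formulas give
$$w(y,u_\theta,v_\theta)=u\cos\zeta+v\sin\zeta,\qquad \zeta=\theta+iy/2. \tag{2}$$
We call the holomorphic immersion $\mathbb C\to M$, $\zeta\mapsto u\cos\zeta+v\sin\zeta$, a *complex great circle*. These curves cover $M$.

On such a curve, $f\circ y=f(2\operatorname{Im}\zeta)$, so $\omega_f$ pulls back to
$$f''(2\operatorname{Im}\zeta)\,\tfrac i2\,d\zeta\wedge d\bar\zeta. \tag{3}$$
Since $\omega$ is Kähler, $f''>0$. Thus $f'$ increases on $[0,\infty)$ from $f'(0)=0$ to a limit $D\in(0,\infty]$.

### Step 1. The volume form

On $M$ we have $a\cdot b=0$. Hence, off $S^3$,
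$$\tfrac i4(\partial-\bar\partial)|w|^2=\tfrac12(b\cdot da-a\cdot db)=b\cdot da=\tfrac12\sinh y\;v\cdot du .$$
Now $|w|^2=\cosh y$ and $d(\partial-\bar\partial)=-2\partial\bar\partial$, so the chain rule gives
$$\omega_f=-d\big(\tfrac12f'(y)\,v\cdot du\big). \tag{4}$$

Thus $\omega$ is the canonical symplectic form $-d(p\cdot du)$ of $T^*S^3$, with momentum $p=\frac12f'(y)v$. Since $f''>0$, the map $w\mapsto(u,p)$ is a diffeomorphism from $M\setminus S^3$ onto $\{0<|p|<D/2\}$.

The canonical volume on $T^*S^3$ is the volume on $S^3$, of total mass $2\pi^2$, times Lebesgue measure in the fibres. In polar coordinates with $r=|p|=f'(y)/2$, we therefore have, as measures,
$$\frac{\omega^3}{3!}=2\pi^2\cdot4\pi r^2\,dr\,d\sigma=\frac{\pi^3}3\,d\nu\,d\sigma,\qquad\text{so}\qquad \Omega=\frac{(\pi D)^3}{3}. \tag{5}$$

### Step 2. The norm

Let $\phi$ be holomorphic on $M$. On each complex great circle it is entire and $2\pi$-periodic, so it has a Laurent expansion
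$$\phi(u\cos\zeta+v\sin\zeta)=\sum_{j\in\mathbb Z}c_j(u,v)\,e^{-ij\zeta}.$$
The $c_j$ are the Fourier coefficients for real $\zeta$, so they are continuous on $V$. By the invariance of $\sigma$, formula (2) and Parseval's formula,
$$\int_V|\phi(w(y,u,v))|^2d\sigma=\int_V\int_0^{2\pi}|\phi(w(y,u_\theta,v_\theta))|^2\,\frac{d\theta}{2\pi}\,d\sigma=\sum_j\|c_j\|_{L^2(\sigma)}^2\,e^{jy}.$$
Integrate in $y$ using (5). All terms are nonnegative, so, with the convention $0\cdot\infty=0$,
$$\boxed{\ \|\phi\|^2=\frac1{24\hbar^3}\sum_{j\in\mathbb Z}\|c_j\|^2_{L^2(\sigma)}\,J_j,\qquad J_j=\int_0^\infty e^{jy-f(y)/2\hbar}\,d\nu .\ } \tag{6}$$
The $J_j$ are nondecreasing in $j$. Since $\frac12e^y\le\cosh y\le e^y$, for $l\ge0$ we have $J_l<\infty$ if and only if $l\le m$.

### Step 3. Polynomials

Write $w'=(w_1,w_2,w_3)$, and let $t\in\{0,1\}$. The polynomial $q-t$ is a monic quadratic in $w_0$. Division by it leaves a remainder $R_0(w')+w_0R_1(w')$.

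Over a dense set of $w'$, the quadric $\{q=t\}$ has two distinct points $(\pm w_0,w')$. A remainder vanishing at both has $R_0(w')=R_1(w')=0$. Hence:

$(*)$ *A polynomial vanishes on $\{q=t\}$ if and only if its remainder modulo $q-t$ is zero.*

*Proof of (a).* Let $P_l$ be the top homogeneous part of $P$. Since
$$u\cos\zeta+v\sin\zeta=\tfrac12(u+iv)e^{-i\zeta}+\tfrac12(u-iv)e^{i\zeta},$$
the coefficients of $P$ satisfy $c_j=0$ for $|j|>l$, and $c_l=2^{-l}P_l(u+iv)$. If $c_l$ vanished identically, $P_l$ would vanish on the cone $\{q=0\}$. By $(*)$ it would then be divisible by $q$, contrary to hypothesis. So $\|c_l\|_{L^2(\sigma)}>0$, and the sum (6) is finite exactly when $J_l$ is finite, that is, when $l\le m$.

*Proof of (b).* By $(*)$ with $t=1$, each polynomial function on $M$ has a unique representative $R_0(w')+w_0R_1(w')$. The top homogeneous part of a nonzero representative has degree at most one in $w_0$, so it is not divisible by $q$. By (a), the function lies in $\mathcal H$ exactly when $\deg R_0\le m$ and $\deg R_1\le m-1$, where $\deg 0=-\infty$. Therefore
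$$\dim\mathcal H_{\rm poly}=\binom{m+3}3+\binom{m+2}3=\frac{(m+1)(m+2)(2m+3)}6 .$$
This includes the cases $m=-1$ and $m=\infty$.

### Step 4. Asymptotics

*Proof of (c).* By (5), $D=(3\Omega)^{1/3}/\pi$ is finite and $\nu$ is a finite measure. As $y\to\infty$ we have $f'(y)\to D$, so $f(y)/y\to D$. The integrand of $J_l$ is therefore
$$\exp\big((l-D/2\hbar+o(1))\,y\big).$$
So $J_l$ is finite if $l<D/2\hbar+k$ and infinite if $l>D/2\hbar+k$. This gives the stated bounds on $m$.

In particular, $m$ is finite exactly when $k$ is. The number $k$ does not depend on $\hbar$. When it is finite, (b) and (5) give
$$\dim\mathcal H_{\rm poly}\sim\frac{m^3}3\sim\frac{D^3}{24\hbar^3}=\frac{\Omega}{(2\pi\hbar)^3}.\qquad\blacksquare$$

## 3. Proof of Proposition 1

The identities (3) and (4) did not use positivity, so we may apply them to any smooth even $f$.

*Smoothness.* Whitney's lemma [11] says that a smooth even function of $t$ is a smooth function of $t^2$. Also, $y^2$ is a smooth function of $\cosh y=\sum_n(y^2)^n/(2n)!$, by the inverse function theorem. Hence $f\circ y=h(|w|^2)$ with $h$ smooth. Differentiating $f(t)=h(\cosh t)$ twice gives $h'(1)=f''(0)$.

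*Existence.* Let $\omega$ be a closed real invariant 2-form. By (1), $M$ deformation retracts onto $S^3$, so $\omega=-d\lambda$ for a real 1-form $\lambda$. After averaging over $SO(4)$, we may assume that $\lambda$ is invariant.

Fix $(y,u,v)$ with $y>0$. The common kernel of $dy$ and $v\cdot du$ consists of the tangent vectors $(0,\dot u,\dot v)$ with $\dot u,\dot v\perp u,v$. Consider the rotation equal to $+1$ on $\operatorname{span}(u,v)$ and to $-1$ on its orthogonal complement. It fixes the point and reverses all these vectors, so $\lambda$ vanishes on them. Consequently
$$\lambda=\alpha(y)\,dy+\beta(y)\,v\cdot du ,$$
where the coefficients depend only on $y$ by invariance.

Pull $\lambda$ back to the complex great circle $e_0\cos\zeta+e_1\sin\zeta$, where $\zeta=\theta+it/2$. The coefficient of $d\theta$ is a smooth function of $t\in\mathbb R$, independent of $\theta$ by invariance. By (2) it equals $\beta(t)$ for $t>0$. It is odd, because the rotation $\operatorname{diag}(1,-1,-1,1)$ induces $\zeta\mapsto-\zeta$.

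So $\beta$ extends to a smooth odd function, and $f(t)=2\int_0^t\beta$ is smooth and even. Since $\alpha(y)\,dy$ is closed, (4) gives $\omega=\omega_f$ off $S^3$, and hence everywhere.

*Uniqueness.* By (3), $\omega_f$ determines $f''$, and $f'(0)=0$.

*Positivity.* Formula (3) shows that $f''>0$ is necessary. Conversely, suppose $f''>0$. Step 1 then shows that $\omega_f$ is nondegenerate off $S^3$. At points of $S^3$ we have $\partial|w|^2=w\cdot dw=0$ on $TM$. So there $\omega_f=h'(1)\frac i2\partial\bar\partial|w|^2$, which is positive. A nondegenerate real $(1,1)$-form on a connected manifold has constant signature, so $\omega_f$ is positive everywhere. $\blacksquare$

## 4. Proof of Theorem 3

By Theorem 2(b), $m<\infty$. Let $\phi\in\mathcal H$. The map $w\mapsto-w$ preserves the norm, so we may treat the even and odd parts of $\phi$ separately. Assume then that $\phi(-w)=(-1)^d\phi(w)$, where we choose the integer $d\ge\max(m,1)$.

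By (6) and continuity, $c_j\equiv0$ for $j>m$. Since $c_{-j}(u,v)=c_j(u,-v)$, the same holds for $j<-m$. Replacing $\zeta$ by $\zeta+\pi$ shows that $c_j\equiv0$ unless $j\equiv d\pmod2$.

Define $\Phi$ on $\mathbb R^4$ by $\Phi(x)=|x|^d\phi(x/|x|)$ and $\Phi(0)=0$. For $(u,v)\in V$ and real $s,t$,
$$\Phi(su+tv)=\sum_{\substack{|j|\le d\\ j\equiv d\ (2)}}c_j(u,v)\,(s-it)^{(d+j)/2}(s+it)^{(d-j)/2}.$$
Thus $\Phi$ is a polynomial of degree at most $d$ on every plane through the origin, and hence on every affine line. Lagrange interpolation at the nodes $0,\dots,d$, in each of the four coordinates in turn, shows that $\Phi$ is a polynomial on $\mathbb R^4$.

Extend this polynomial to $\mathbb C^4$. On each complex great circle, $\phi-\Phi$ is entire and vanishes for real $\zeta$, so it vanishes identically. These curves cover $M$. Hence $\phi=\Phi|_M\in\mathcal H_{\rm poly}$. $\blacksquare$

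It follows that parts (b) and (c) of Theorem 2 also hold with the full Hilbert space $\mathcal H$ in place of $\mathcal H_{\rm poly}$.

## References

1. J. M. Baptista, *Some special Kähler metrics on SL(2,ℂ) and their holomorphic quantization*, arXiv:math-ph/0306060.
2. R. Bielawski, *Kähler metrics on $G^{\mathbb C}$*, arXiv:math/0202255.
3. M. Cvetič, G. W. Gibbons, H. Lü and C. N. Pope, *Ricci-flat metrics, harmonic forms and brane resolutions*, arXiv:hep-th/0012011.
4. T. Delcroix, *Kähler–Einstein metrics on group compactifications*, arXiv:1510.07384.
5. B. C. Hall, *The Segal–Bargmann "coherent state" transform for compact Lie groups*, J. Funct. Anal. 122 (1994), 103–151.
6. J. Huebschmann, *Kirillov's character formula, the holomorphic Peter–Weyl theorem, and the Blattner–Kostant–Sternberg pairing*, arXiv:math/0610613.
7. W. D. Kirwin, J. M. Mourão and J. P. Nunes, *Complex time evolution in geometric quantization and generalized coherent state transforms*, arXiv:1203.4767.
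8. M. Lassalle, *Séries de Laurent des fonctions holomorphes dans la complexification d'un espace symétrique compact*, Ann. Sci. École Norm. Sup. 11 (1978), 167–210.
9. L. Lempert and R. Szőke, *Global solutions of the homogeneous complex Monge–Ampère equation and complex structures on the tangent bundle of Riemannian manifolds*, Math. Ann. 290 (1991), 689–712.
10. R. Szőke, *Complex structures on tangent bundles of Riemannian manifolds*, Math. Ann. 291 (1991), 409–428.
11. H. Whitney, *Differentiable even functions*, Duke Math. J. 10 (1943), 159–160.
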